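\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\av}{\mathbf{M}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Opers near infinity]{Zeros and Lyapunov exponents of opers near infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a large $SL_r$-oper on a Riemann surface of finite type, we show that the number of zeros of any solution in a fixed hyperbolic ball is at least a constant times the size of the oper. It follows that the top Lyapunov exponent is a proper function on the space of opers, comparable to the size in every rank and every direction. On a compact surface the monodromy remains irreducible in the limit, which excludes the abelian holonomy limits asked about by Dumas. In rank two, on a compact surface and in generic directions, the exponent is asymptotic to an explicit multiple of the hyperbolic length of a measured lamination. In higher rank we obtain the order of growth but no leading coefficient.
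\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

We consider linear differential equations with large coefficients on a hyperbolic Riemann surface $X=\Gamma\backslash\hh$ of finite type, and ask how fast their solutions grow along a random geodesic. The equations are the {\em opers}
$$
D_qy=y^{(r)}+a_2y^{(r-2)}+\ldots+a_ry=0 .
$$
They are parametrized by $q=(q_2,\ldots,q_r)$, where $q_j$ is a holomorphic $j$-differential on $X$, required to be a cusp form if there are punctures. For $r=2$ they are the parabolic projective structures on $X$. The natural size of an oper is $|q|=\max_j\|q_j\|_\infty^{1/j}$. Let $\lambda(q)$ be the top Lyapunov exponent of the monodromy over the geodesic flow, in curvature $-1$. The definitions are recalled in \S\ref{opers}.

It is known that $\lambda(q)\geq (r-1)/2$, with equality at the Fuchsian oper $q=0$, and it is easy to see that $\lambda(q)=O(1+|q|)$. The problem is to decide whether $\lambda(q)$ tends to infinity with $q$, and at what rate. It is not enough to know that the monodromy becomes large: a diagonal representation has exponent zero, whatever the size of its entries. Nor can we rely on a WKB analysis at simple turning points, since the limiting spectral curve may be reducible or non-reduced. The following theorem gives the answer with no assumption on the direction of $q$.

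\begin{theorem}
\label{main}
Fix $X$, a rank $r\geq 2$ and a point $o\in\hh$. There are positive constants $c,C,R,t_0$ such that, whenever $|q|\geq t_0$:
\newline
(i)\, every nonzero solution of $D_qy=0$ has at least $c|q|$ zeros in the hyperbolic ball $B(o,R)$; and
\newline
(ii)\, $c|q|\leq\lambda(q)-\frac{r-1}{2}\leq C|q|$.
\end{theorem}

The same mechanism keeps the monodromy away from reducible representations. In \S\ref{opers} we put a hermitian norm $\|\cdot\|_o$ on the space of solutions. For subspaces $U,U'$, let ${\rm dist}(U',U)$ be the largest distance from a unit vector of $U'$ to $U$.

\begin{theorem}
\label{irreducible}
Suppose $X$ is compact, and fix a finite generating set $S$ of $\Gamma$. There is a constant $C$ with the following property. If $|q|$ is large and $U$ is a space of solutions with $0<\dim U<r$, then ${\rm dist}(\gamma U,U)\geq e^{-C|q|}$ for some $\gamma\in S$.
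\end{theorem}

A divergent sequence of opers has a limiting monodromy representation over a non-archimedean field, recalled in \S\ref{conclusion}. In rank two this determines its limit in the Morgan--Shalen compactification \cite{MorganShalen}. Dumas showed that such a limit can be an {\em abelian length function}, that is the absolute value of a homomorphism $\Gamma\rightarrow\rr$, only in the direction of the square of a one-form. He left open whether this ever happens \cite[Theorem C and the remark after it]{Dumas}.

\begin{corollary}
\label{abelian}
Suppose $X$ is compact. In any rank, the limiting representation of a divergent sequence of opers is irreducible on every subgroup of finite index. In particular no Morgan--Shalen limit of holonomies of projective structures on $X$ is an abelian length function.
\end{corollary}

In rank two we can also find the leading coefficient of $\lambda$. Suppose $X$ is compact, with Euler characteristic $e(X)$. For a quadratic differential $\phi\neq0$, let $\ell(\phi)$ be the hyperbolic length of the measured geodesic lamination equivalent to the horizontal foliation of $\phi$, whose transverse measure is $|\im\sqrt\phi|$. Call $\phi$ {\em generic} if its zeros are simple and it has no horizontal saddle connection. Almost every $\phi$ is generic.

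\begin{theorem}
\label{formula}
Suppose $X$ is compact. Consider equations $y''+q_ny=0$ with $q_n/t_n^2\rightarrow\phi\neq0$, where $t_n\rightarrow+\infty$. Then
$$
\limsup_{n\rightarrow\infty}\frac{\lambda(q_n)}{t_n}\;\leq\;\Lambda(\phi):=\frac{\ell(\phi)}{\pi^2|e(X)|}.
$$
If $\phi$ is generic then $\lambda(q_n)/t_n\rightarrow\Lambda(\phi)$.
\end{theorem}

The proof of Theorem \ref{main} goes as follows. A solution with few zeros behaves like a single exponential $e^{tg}$, where $t=|q|$. We take as many of its translates under $\Gamma$ as remain independent at the exponential scale. There are $k<r$ of them, and their Wronskian is automorphic of weight $-k(r-k)$ up to exponentially small errors. A maximum principle shows that such an object of negative weight cannot exist. This is a stable version of the classical degree argument for the irreducibility of opers, see \cite{GKM} \cite{Wentworth}.

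The function $\lambda$ on the space of projective structures was introduced by Deroin and Dujardin \cite{DD1} \cite{DD2}. They showed that it is continuous and plurisubharmonic, that it takes its minimum on the Bers slice, and that it computes the asymptotic degree of the developing map. In general rank, the lower bound by degrees of subbundles is due to Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ}. It was refined by Daniel and Deroin \cite{DanielDeroin} and by Costantini \cite{Costantini}. Our passage from zeros to exponents is the use of Jensen's formula found in \cite{EKMZ} \cite{Costantini}.

The closest earlier result is \cite[Theorem 6.13]{Costantini}, where $\lambda$ is shown to be unbounded on the opers of a compact surface, with logarithmic growth near the boundary of the character variety. That proof applies the theorem of Dujardin and Favre on meromorphic families \cite{DujardinFavre} in rank two, and reaches higher rank through symmetric powers. As far as we know, a lower bound valid in all directions and the formula of Theorem \ref{formula} are new already in rank two.

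More is known about individual monodromy matrices. The monodromy map is proper \cite{GKM} \cite{Wentworth}, and Dumas \cite{Dumas} found the rate of divergence in rank two and related the limit actions to the dual tree of $\phi$. Boundary values of the holonomy map are also the subject of a recent preprint of Cao and Tan \cite{CaoTan}. We have not been able to compare our results with theirs, and we claim no priority for the last sentence of Corollary \ref{abelian}. On the analytic side, we use limits of subharmonic functions in the manner of Eremenko and Sodin \cite{EremenkoSodin}, and an argument of H. Cartan on small Wronskians \cite{Cartan}.

\section{The space of opers}
\label{opers}

Take $\Gamma\subset SL_2(\rr)$ to be a torsion-free lift of the uniformizing group. Integrals over $X$ are with respect to area, normalized to have total mass one. Write $\av_{x,T}(\psi)$ for the mean of a function $\psi$ over the hyperbolic circle of center $x$ and radius $T$. Constants denoted $C$ may change from line to line.

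For $\sigma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\rr)$ and an integer $w$, put
$$
f|_w\sigma:=(cz+d)^{-w}\,f\circ\sigma .
$$
We omit the weight $w$ when it is clear. Suppose $f$ is holomorphic with $f(x)\neq0$, and has $n(s)$ zeros in $B(x,s)$. Since $\Delta\log\im z=-1$, Jensen's formula for $\psi=\log((\im z)^{w/2}|f|)$ reads
\begin{equation}
\label{jensen}
\av_{x,T}(\psi)-\psi(x)=-w\log\cosh\frac T2+\int_0^T\frac{n(s)}{\sinh s}\,ds .
\end{equation}

Let $q_j$ be a cusp form of weight $2j$ for $\Gamma$, for $2\leq j\leq r$. The corresponding oper is
$$
D_qy=y^{(r)}+\sum_{j=2}^r\sum_{l=0}^{r-j}c_{jl}\,q_j^{(l)}y^{(r-j-l)} .
$$
The inner sum is the Rankin--Cohen bracket of order $r-j$ for the weights $2j$ and $1-r$, normalized by $c_{j0}=1$. For every $\sigma\in SL_2(\rr)$ we have
$$
(D_qy)|_{r+1}\sigma=D_{q|\sigma}(y|_{1-r}\sigma).
$$
This is the standard parametrization of opers \cite{DIZ} \cite{Wentworth}. The group $\Gamma$ acts on the solutions in weight $1-r$, by $\gamma\cdot y=y|\gamma^{-1}$, and this is the monodromy. The coefficient $a_j$ of $y^{(r-j)}$ is $q_j$ plus a linear combination of derivatives of $q_2,\ldots,q_{j-1}$. Put
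$$
|q|:=\max_j\,\sup_{\hh}\big((\im z)^j|q_j(z)|\big)^{1/j}.
$$

The operator $\delta=\partial_z+w/(z-\bar z)$ intertwines the actions of $SL_2(\rr)$ in weights $w$ and $w+2$. Given $t\geq\max(1,|q|)$, define norms on the space of solutions by
$$
\|y\|_z^2:=\sum_{l=0}^{r-1}t^{-2l}(\im z)^{1-r+2l}\,|\delta^ly(z)|^2 .
$$
They satisfy $\|y|\sigma\|_z=\|y\|_{\sigma z}$. In Theorem \ref{irreducible} we take $t=|q|$.

\begin{lemma}
\label{lipschitz}
For any nonzero solution $y$, the function $\log\|y\|_z$ is $Ct$-Lipschitz on $\hh$, with $C$ depending only on $r$. On a compact set, $\|y\|_z$ is comparable to the euclidean norm of $Y=(y,y'/t,\ldots,y^{(r-1)}/t^{r-1})$, uniformly in $t$.
\end{lemma}
\begin{proof}
The vector $(t^{-l}\delta^ly)_l$ is obtained from $Y$ by a unipotent triangular matrix whose entries are locally bounded in $C^1$, uniformly for $t\geq1$. This gives the second statement. For the first, invariance lets us differentiate at $z=i$, after replacing $q$ by some $q|\sigma$ of the same size. Near that point $a_j=O(t^j)$ by Cauchy's estimates, so $|Y'|\leq Ct|Y|$.
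\end{proof}

Now set
$$
\Theta(x,z):=\max_{y\neq0}\log\frac{\|y\|_z}{\|y\|_x},\qquad A(T):=\int_X\av_{x,T}\big(\Theta(x,\cdot)\big)\,dx .
$$
The geodesic flow preserves Liouville measure, so $A$ is subadditive. The top Lyapunov exponent is
\begin{equation}
\label{exponent}
\lambda(q)=\lim_{T\rightarrow\infty}\frac{A(T)}T=\inf_{T>0}\frac{A(T)}T .
\end{equation}
It doesn't depend on $t$. Our norm is integrable by Lemma \ref{lipschitz}, and all integrable norms give the same exponent \cite[\S 2]{Costantini}. The exponents of \cite{EKMZ} \cite{Costantini} are twice ours, because they use curvature $-4$.

Write $W(y_1,\ldots,y_k)$ for the Wronskian, equal to $1$ when $k=0$. For functions $y_j$ of weight $1-r$ we have
\begin{equation}
\label{weight}
W(y_1,\ldots,y_k)|_{-k(r-k)}\,\sigma=W(y_1|\sigma,\ldots,y_k|\sigma).
\end{equation}

For each cusp, choose a generator $P$ of its stabilizer and an element $\sigma$ such that $\sigma^{-1}P^2\sigma=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Put $Q=e^{2\pi iz}$. Say that a function $F$ of weight $w$ has {\em degree at most $N$ at the cusps} if, at each cusp,
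\begin{equation}
\label{cuspform}
F|_w\sigma=\sum_{j=0}^Nz^jF_j(Q)
\end{equation}
with the $F_j$ holomorphic on the unit disc. The coefficients $a_j$ of $D_{q|\sigma}$ are holomorphic in $Q$ and vanish at $Q=0$. This is therefore a regular singular point with all exponents zero, and by the method of Frobenius the solutions have degree at most $r-1$ at the cusps. A Wronskian of $k$ solutions has degree at most $k(r-1)$.

\section{Sequences going to infinity}
\label{sequences}

From now on $t=t_n$ tends to infinity. Functions and constants may depend on $n$, which we usually suppress. Limit functions, compact sets and elements of $\Gamma$ do not depend on $n$.

We will use the following compactness theorem \cite[Theorem 4.1.9]{Hormander}. A sequence of subharmonic functions $s_n$ on $\hh$, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $s$. Along such a subsequence, $\limsup\sup_K(s_n-v)\leq\sup_K(s-v)$ for $K$ compact and $v$ continuous.

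Let $v=\re g$ be harmonic on $\hh$, and let $f$ be a sequence of holomorphic functions. Write
\newline
--- $f\preceq v$ if $\limsup_n\sup_K(t^{-1}\log|f|-v)\leq0$ for every compact $K$;
\newline
--- $f\prec v$ if this upper limit is $<0$ for every compact $K$; and
\newline
--- $f\approx v$ if $t^{-1}\log|f|\rightarrow v$ in $L^1_{\rm loc}$.

The last relation implies the first. The first two are preserved by sums, by multiplication by constants of modulus at most $e^{o(t)}$, and by differentiation, using Cauchy's estimates. Orders add in a product, and the product is of the second kind as soon as one factor is.

\begin{lemma}
\label{dichotomy}
If $f\preceq v$, then along a subsequence either $f\approx v$ or $f\prec v$. If in addition $|f|\leq e^{t(v-\eta)}$ on some disc, for a fixed $\eta>0$, then $f\prec v$ along the whole sequence.
\end{lemma}
\begin{proof}
If $t^{-1}\log|f|$ doesn't tend to $-\infty$, take a subharmonic limit $s$. Then $s-v\leq0$ is subharmonic, so it is either identically zero or everywhere negative. In the second case its maximum on each compact set is negative, and $f\prec v$. Under the additional hypothesis the first case is excluded for every subsequence.
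\end{proof}

\begin{lemma}
\label{circles}
Suppose $t^{-1}\log|f|$ is locally bounded above and converges in $L^1_{\rm loc}$. Then there are circles, contained in a fixed compact set and enclosing a fixed disc around $o$, on which $|f|\geq e^{-Ct}$. If $f\approx v$, they can be chosen so that $|f|\geq e^{t(v-o(1))}$ on them.
\end{lemma}
\begin{proof}
Recall the minimum modulus theorem \cite[Ch.~I, Theorem 11]{Levin}. If $F$ is holomorphic on $|z-z_0|\leq2e\rho$ with maximum modulus $M$, then
$$
\log|F(z)/F(z_0)|\geq-C\log(M/|F(z_0)|)
$$
on $|z-z_0|\leq\rho$ outside discs whose radii sum to at most $\rho/8$. Here $C$ is an absolute constant. So the bound holds on some circle of center $z_0$ and radius between $\rho/2$ and $\rho$. Fix a small $\rho$. Apply this to $F=f$, at a point $z_0$ within $\rho/4$ of $o$ where $|f|\geq e^{-Ct}$. If $f\approx v$, apply it instead to $F=e^{-tg}f$, at such a point where $|F|\geq e^{-o(t)}$.
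\end{proof}

\begin{lemma}
\label{logder}
If $f\approx\re g$, then $t^{-1}f'/f\rightarrow g'$, and $t^{-l-1}(f'/f)^{(l)}\rightarrow0$ for $l\geq1$, locally in measure.
\end{lemma}
\begin{proof}
Taking Laplacians shows that $f$ has $o(t)$ zeros $z_j$ in a given relatively compact disc. On this disc write $f=e^{tg+H}\Pi$ with $\Pi=\prod(z-z_j)$. Then $t^{-1}\log|\Pi|\rightarrow0$ in $L^1$, so the harmonic functions $t^{-1}\re H$ tend to zero in $L^1$. Hence $t^{-1}H'$ and its derivatives tend to zero locally uniformly. Finally $\Sigma=\sum|z-z_j|^{-1}$ has $L^1$ norm $o(t)$, and $|(\Pi'/\Pi)^{(l)}|\leq l!\,\Sigma^{l+1}$.
\end{proof}

\section{Wronskians of translates}
\label{wronskians}

Suppose $W=W(y_1,\ldots,y_k)$ is not identically zero, and let $f$ be another holomorphic function. Define meromorphic functions $A_j$ by
$$
\sum_jA_jy_j^{(l)}=f^{(l)},\qquad 0\leq l<k .
$$
Differentiating, we find that $\sum_jA_j'y_j^{(l)}$ vanishes for $l<k-1$ and equals $W(y_1,\ldots,y_k,f)/W$ for $l=k-1$. Cramer's rule gives
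\begin{equation}
\label{cramer}
\begin{split}
A_j&=\frac{W(y_1,\ldots,y_{j-1},f,y_{j+1},\ldots,y_k)}{W},\\
A_j'&=\pm\frac{W(y_1,\ldots,\widehat{y_j},\ldots,y_k)\,W(y_1,\ldots,y_k,f)}{W^2}.
\end{split}
\end{equation}
The next lemma is a form of Cartan's argument \cite{Cartan}.

\begin{lemma}
\label{cartan}
Let $u$ be harmonic and let $y_1,\ldots,y_k,f\preceq u$. Suppose that $W(y_1,\ldots,y_k)\approx ku$ and $W(y_1,\ldots,y_k,f)\prec(k+1)u$. Then there are constants $\alpha_j$, with $|\alpha_j|\leq e^{o(t)}$, such that
$$
f-\sum_j\alpha_jy_j\prec u .
$$
\end{lemma}
\begin{proof}
On the circles given by Lemma \ref{circles} for $W$, formula \eqref{cramer} shows that $|A_j|\leq e^{o(t)}$ and $|A'_j|\leq e^{-2\eta t}$, for some fixed $\eta>0$. Let $\alpha_j$ be the value of $A_j$ at one point of the circle. Then
$$
f-\sum_j\alpha_jy_j=\sum_j(A_j-\alpha_j)y_j
$$
has modulus at most $e^{t(u-\eta)}$ on the circle, for large $n$. The same bound holds inside, by the maximum principle, since $u$ is harmonic. This function is $\preceq u$, so Lemma \ref{dichotomy} applies.
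\end{proof}

\begin{definition}
\label{almost}
An {\em almost automorphic form} of weight $w$ for $\Gamma$ is a sequence $F$ of holomorphic functions on $\hh$ such that:
\newline
(i)\, $F\approx0$, that is $t^{-1}\log|F|\rightarrow 0$ in $L^1_{\rm loc}$;
\newline
(ii)\, for every $\gamma\in\Gamma$ there is a sequence of constants $\kappa(\gamma)$ with $F|_w\gamma-\kappa(\gamma)F\prec0$; and
\newline
(iii)\, $F$ has degree at most $N$ at the cusps, with $N$ independent of $n$.
\end{definition}

\begin{lemma}
\label{fewzeros}
Suppose $t=|q|\rightarrow\infty$, and $y$ is a nonzero solution of $D_qy=0$ with $o(t)$ zeros in every compact set. Then along a subsequence there is an almost automorphic form of weight $-k(r-k)$, with $0<k<r$, for a subgroup of finite index in $\Gamma$.
\end{lemma}
\begin{proof}
We may assume that $q_j/t^j\rightarrow b_j$. The $b_j$ are cusp forms, not all zero, and $a_j/t^j\rightarrow b_j$ locally uniformly.

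Normalize by $\|y\|_o=1$. The functions $t^{-1}\log|y|$ are locally bounded above by Lemma \ref{lipschitz}. By Cauchy's estimates, no subsequence of them tends to $-\infty$. A subsequence therefore converges to a subharmonic function $u$, which is harmonic because of the hypothesis on the zeros. Thus $y\approx u=\re g$.

The ratio $y^{(j)}/y$ is a polynomial in $y'/y$ and its derivatives. It is homogeneous of weight $j$ when $(y'/y)^{(l)}$ is given weight $l+1$, and the only term without derivatives is $(y'/y)^j$. Divide the equation by $t^ry$ and apply Lemma \ref{logder}. This shows that $g'$ is a root of
$$
p(\xi):=\xi^r+b_2\xi^{r-2}+\ldots+b_r .
$$
Every $g'|_2\gamma$ is also a root, so the stabilizer of $g'$ has finite index. Replace $\Gamma$ by this stabilizer. The functions $(\im z)^jb_j$ are bounded, hence so is $(\im z)g'$, and $g'$ is a cusp form of weight two. In particular $g\circ\gamma=g+\omega(\gamma)$ for a homomorphism $\omega:\Gamma\rightarrow\cc$, and at each cusp $g\circ\sigma$ is holomorphic in $Q$ on the unit disc.

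Put $y_\gamma:=e^{-t\omega(\gamma)}y|\gamma$. These are solutions, and
$$
y_\gamma\approx u,\qquad y_\gamma|\beta=e^{t\omega(\beta)}y_{\gamma\beta}\quad(\beta\in\Gamma).
$$
There are countably many Wronskians formed from the $y_\gamma$. By Lemma \ref{dichotomy} and a diagonal argument, we may assume that a Wronskian of any $j$ of them is either $\approx ju$ or $\prec ju$. Starting with $\gamma_1=1$, choose $\gamma_2,\gamma_3,\ldots$ for as long as possible so that
$$
W_j:=W(y_{\gamma_1},\ldots,y_{\gamma_j})\approx ju .
$$
The process stops at some $k$ with $1\leq k\leq r$.

Suppose $k=r$. The Frobenius factorization of the operator is
$$
D_q=(\partial-\varphi_r)\cdots(\partial-\varphi_1),\qquad\varphi_j=\frac{W_j'}{W_j}-\frac{W_{j-1}'}{W_{j-1}},
$$
with $W_0=1$. By Lemma \ref{logder}, $t^{-1}\varphi_j\rightarrow g'$ and $t^{-l-1}\varphi_j^{(l)}\rightarrow0$ for $l\geq1$, locally in measure. Expanding the product and passing to the limit gives $p(\xi)=(\xi-g')^r$. The coefficient of $\xi^{r-1}$ in $p$ vanishes, so $g'=0$ and all the $b_j$ vanish. This contradiction shows that $k<r$.

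By the choice of $k$, Lemma \ref{cartan} applies to $y_{\gamma_1},\ldots,y_{\gamma_k}$ and any $f=y_\gamma$. Fix $\beta\in\Gamma$ and apply it to each $y_{\gamma_j\beta}$. By multilinearity there is a constant $\kappa(\beta)$ such that
$$
W(y_{\gamma_1\beta},\ldots,y_{\gamma_k\beta})-\kappa(\beta)W_k\prec ku .
$$
Now put $F:=e^{-ktg}W_k$, in weight $-k(r-k)$. Then $F\approx0$, and \eqref{weight} gives
$$
F|\beta=e^{-ktg}\,W(y_{\gamma_1\beta},\ldots,y_{\gamma_k\beta}).
$$
This proves \ref{almost} (ii). Condition (iii) holds for $W_k$ by \S\ref{opers}, and is preserved by the factor $e^{-ktg}$.
\end{proof}

\section{Almost automorphic forms of negative weight}
\label{negative}

Counting zeros is awkward here, because the errors in Definition \ref{almost} need not be small compared to $F$ near its zeros. We look instead at a point where $F$ is largest.

\begin{theorem}
\label{vanishing}
There is no almost automorphic form of weight $w<0$.
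\end{theorem}
\begin{proof}
Suppose $F$ is one. Below, $O(e^{-\eta t})$ denotes a bound on compact sets, where $\eta>0$ may depend on the compact set and on the elements of $\Gamma$ involved.

{\em The multipliers.} Every disc contains points $z_n$ where $|F|\geq e^{-o(t)}$. Evaluating \ref{almost} (ii) there gives $|\kappa(\gamma)|\leq e^{o(t)}$. If $\kappa(\gamma)$ were exponentially small along a subsequence we would get $F|\gamma\prec0$, whereas $F|\gamma\approx0$. Thus $\log|\kappa(\gamma)|=o(t)$. Applying (ii) twice gives $(\kappa(\gamma\beta)-\kappa(\gamma)\kappa(\beta))F\prec0$. Evaluating again at $z_n$,
\begin{equation}
\label{multiplicative}
\frac{\kappa(\gamma\beta)}{\kappa(\gamma)\kappa(\beta)}\rightarrow1 .
\end{equation}

{\em The cusps.} Consider a cusp, and conjugate so that $\sigma=1$. Let $\tau=P^2$ be the unit translation. By \eqref{cuspform},
$$
\sum_{j=0}^{N+1}(-1)^j\binom{N+1}jF(z+j)=0 .
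$$
Here $F(z+j)=\kappa(\tau^j)F(z)+O(e^{-\eta t})$, and $\kappa(\tau^j)=(1+o(1))\kappa(\tau)^j$. Evaluating at $z_n$ we get
$$
|1-\kappa(\tau)|^{N+1}\leq o(1)\,(1+|\kappa(\tau)|)^{N+1},
$$
so $\kappa(\tau)\rightarrow1$. Hence $|\kappa(P)|\rightarrow1$.

For fixed $z$, the polynomial $s\mapsto\sum_j(z+s)^jF_j(Q)$ has the value $F(z+l)$ at an integer $s=l$, and the value $F_0(Q)$ at $s=-z$. Let $L_0,\ldots,L_N$ be the Lagrange polynomials for the nodes $0,\ldots,N$. Their sum is $1$, so
\begin{equation}
\label{constantterm}
F_0(Q)=\sum_{l=0}^NL_l(-z)F(z+l)=(1+o(1))F(z)+O(e^{-\eta t}).
\end{equation}

{\em Removing the multipliers.} Take a standard presentation of $\Gamma$, with one relation saying that a product of commutators of handle generators, times the product of the parabolic generators, is trivial. Define a homomorphism $m:\Gamma\rightarrow\rr$ by setting it equal to $\log|\kappa|$ on the handle generators and to zero on the parabolic ones. By \eqref{multiplicative} and induction on word length,
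$$
\log|\kappa(\gamma)|-m(\gamma)\rightarrow0\qquad\mbox{for every }\gamma\in\Gamma .
$$
The homomorphism $m$ is the period map of a harmonic one-form on the compactification of $X$. Let $h$ be its primitive on $\hh$ with $h(o)=0$. Then $h\circ\gamma=h+m(\gamma)$, and $h=o(t)$ locally uniformly because $h$ depends linearly on $m$. At each cusp, $h$ is a harmonic function of $Q$ on the whole unit disc. Put
$$
\Phi:=(\im z)^{w/2}\,|F|\,e^{-h}.
$$
For every $\gamma\in\Gamma$ we have
\begin{equation}
\label{invariant}
\Phi(\gamma z)=(1+o(1))\Phi(z)+O(e^{-\eta t}).
\end{equation}

{\em The maximum.} Choose $Y_0$ so large that the regions $\im z\geq Y_0$, in the cusp coordinates, give disjoint neighborhoods of the cusps of $X$. Choose a compact set $K\subset\hh$, with nonempty interior, whose image covers the complement of their interiors. Let $M:=\max_K\Phi$. Then $M\geq e^{-o(t)}$, so errors $O(e^{-\eta t})$ are $o(M)$. We claim that
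\begin{equation}
\label{nearmax}
\Phi\leq(1+o(1))M\quad\mbox{on every compact subset of }\hh .
\end{equation}
By \eqref{invariant} this holds on any finite union of translates of $K$. This finishes the claim if $X$ is compact. In general it gives the bound on the segment $\im z=Y_0$, $0\leq\re z\leq1$ in each cusp, and it remains to treat the boxes $Y_0\leq\im z\leq Y_1$ above these segments. The function $|F_0|e^{-h}$ is subharmonic on the disc $|Q|\leq e^{-2\pi Y_0}$, so it is bounded by its maximum on the boundary circle. Also $(\im z)^{w/2}\leq Y_0^{w/2}$ in the box, since $w<0$. Together with \eqref{constantterm} these give the required bound. Any compact set is covered by finitely many translates of $K$ and of such boxes, so \eqref{nearmax} follows.

Finally let $x\in K$ be a point where $\Phi(x)=M$. Since $h$ is harmonic, Jensen's formula \eqref{jensen} gives
$$
\av_{x,1}(\log\Phi)\geq\log M+|w|\log\cosh\tfrac12 .
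$$
This contradicts \eqref{nearmax} for large $n$.
\end{proof}

\section{Limits in rank two}
\label{ranktwo}

In this section and the next, $X$ is compact, $r=2$ and $q/t^2\rightarrow\phi\neq0$. Multiplying $t$ by a constant, we may assume $t\geq|q|$.

The leaf space of the horizontal foliation of $\phi$ on $\hh$ is an $\rr$-tree $\Tt$. Here separatrices which meet at a zero are counted as one leaf. Let $d_\phi(x,z)$ be the distance between the images of $x$ and $z$ in $\Tt$. It is the infimum of $\int|\im\sqrt\phi|$ over paths from $x$ to $z$. Vertical arcs without zeros map isometrically to $\Tt$. Let $\mu$ be the corresponding measured geodesic lamination. Its dual tree is equivariantly isometric to $\Tt$, see \cite{Levitt} \cite[Ch.~11]{Kapovich}. As $X$ is compact, it follows that
\begin{equation}
\label{lamination}
|d_\phi(x,z)-\mu([x,z])|\leq C,\qquad\mu([x,z])\leq C(1+d(x,z)),
\end{equation}
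where $[x,z]$ is the hyperbolic segment and $d(x,z)$ its length.

By Lemma \ref{lipschitz}, any sequence of nonzero solutions, suitably normalized, has a subsequence along which $t^{-1}\log\|y\|_z$ converges locally uniformly. Call such a limit a {\em profile}.

\begin{lemma}
\label{local}
Let $u$ be a profile and let $\zeta$ be a local coordinate with $d\zeta^2=\phi$. Then locally
$$
u=\max(c_++\im\zeta,\;c_--\im\zeta)
$$
with constants $c_\pm\in[-\infty,\infty)$. In particular $|u(z)-u(x)|\leq d_\phi(x,z)$ for all $x,z\in\hh$.
\end{lemma}
\begin{proof}
Use the coordinates $\zeta_n=t^{-1}\int\sqrt q$, chosen to converge to $\zeta$. The substitution $y=(\zeta_n')^{-1/2}f(\zeta_n)$ gives $f''+(t^2+\psi_n)f=0$, with $\psi_n$ bounded. On a disc in the $\zeta_n$-plane, the Liouville--Green theorem \cite[Ch.~6, Theorem 11.1]{Olver} provides solutions
$$
f_\pm=e^{\mp it\zeta_n}(1+O(t^{-1})),\qquad f_\pm'=\mp it\,e^{\mp it\zeta_n}(1+O(t^{-1})).
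$$
The vectors $(f_\pm,f'_\pm/t)$ are uniformly transverse. So the norm of the solution corresponding to $\alpha_+f_++\alpha_-f_-$ is comparable to the larger of the two numbers $|\alpha_\pm|e^{\pm t\im\zeta_n}$. Take logarithms and pass to a subsequence. The last statement follows by integrating along paths, using the continuity of $u$ at the zeros of $\phi$.
\end{proof}

Thus a profile is a function on $\Tt$. Denote the Gromov product by
$$
(z|z')_x:=\tfrac12\big(d_\phi(x,z)+d_\phi(x,z')-d_\phi(z,z')\big).
$$
It is the length of the common part of the segments of $\Tt$ going from $x$ to $z$ and to $z'$.

\begin{lemma}
\label{descent}
Suppose $\phi$ is generic. Let $u$ be a profile and fix $x\in\hh$. Then
$$
u(z)-u(x)=d_\phi(x,z)-2a(z),
$$
where $a\geq0$ and $\min(a(z),a(z'))\leq(z|z')_x$ for all $z,z'$.
\end{lemma}
\begin{proof}
Each leaf is either regular or contains exactly one zero, which is simple. So there are two or three directions at each point of $\Tt$. Any two of them together form the germ of the image of a vertical arc without zeros. Indeed, in the case of three directions, any two of the three sectors at the zero are adjacent along a separatrix, and we take an arc crossing that separatrix. By Lemma \ref{local}, the restriction of $u$ to any segment of $\Tt$ is therefore convex, with slopes $\pm1$.

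Let $a(z)$ be the length of the initial part of the segment from $x$ to $z$ on which $u$ decreases. The formula for $u(z)-u(x)$ follows. Suppose the segments to $z$ and $z'$ separated at a point beyond which $u$ continued to decrease along both. Then $u$ would have a strict local maximum at an interior point of the segment from $z$ to $z'$, contradicting convexity. This gives the inequality.
\end{proof}

\section{Calculations of averages}
\label{averages}

Crofton's formula says that a unit speed geodesic, distributed by Liouville measure, crosses an arc of length $L$ at the mean rate $2L/(\pi\,{\rm Area}(X))$. Integrate this over the leaves of $\mu$, and use ${\rm Area}(X)=2\pi|e(X)|$. The mean value of $\mu([x,z])$ over segments of length $T$ is then exactly $\Lambda(\phi)T$. By \eqref{lamination},
\begin{equation}
\label{crofton}
\int_X\av_{x,T}\big(d_\phi(x,\cdot)\big)\,dx=\Lambda(\phi)\,T+O(1).
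\end{equation}

\begin{lemma}
\label{gain}
Suppose $\phi$ is generic. There is a constant $C$ such that, for every profile $u$ and all $x$ and $T$,
$$
\av_{x,T}(u)-u(x)\geq\av_{x,T}\big(d_\phi(x,\cdot)\big)-C .
$$
\end{lemma}
\begin{proof}
We have to bound the mean of the function $a$ of Lemma \ref{descent}. Suppose $a(z)\geq L$ and $a(z')\geq L$, with $L$ large. By \eqref{lamination}, the leaves of $\mu$ separating $x$ from both $z$ and $z'$ have measure at least $L-C$. These leaves are linearly ordered. If one of them passes through a point $x'\in B(x,\rho)$, then all those before it cross $[x,x']$. So those which meet $B(x,\rho)$ have measure at most $C(1+\rho)$. It follows that $z$ and $z'$ lie in a common half-plane at distance at least $L/C-C$ from $x$. The angle between them, seen from $x$, is at most $Ce^{-L/C}$.

Hence the set where $a\geq L$ occupies a proportion at most $Ce^{-L/C}$ of any circle centered at $x$. Integrating in $L$ bounds the mean of $a$.
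\end{proof}

This concerns a fixed radius, with $t\rightarrow\infty$. The exponent is defined by taking the limits in the other order. To exchange them we use a random walk, as in Furstenberg's formula for the exponent \cite{Furstenberg}.

\begin{lemma}
\label{walk}
Fix $q$ and $T$, and define a $\Gamma$-invariant function by
$$
G(x):=\inf_{y\neq0}\Big(\av_{x,T}(\log\|y\|)-\log\|y\|_x\Big).
$$
Then $\lambda(q)\,T\geq\int_XG(x)\,dx$.
\end{lemma}
\begin{proof}
By Lemma \ref{lipschitz}, $G$ is continuous. Let $x_0$ be uniformly distributed in a fundamental domain, and let $x_{j+1}$ be uniformly distributed on the circle of radius $T$ about $x_j$. The image of each $x_j$ in $X$ is uniformly distributed. For a fixed nonzero solution $y$, summing over the steps gives
$$
j\int_XG\leq\mathbb{E}\big(\log\|y\|_{x_j}-\log\|y\|_{x_0}\big)\leq\mathbb{E}\,\Theta(x_0,x_j)=\mathbb{E}\,A\big(d(x_0,x_j)\big).
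$$
The last equality holds because the law of the walk is invariant under isometries. For any $\varepsilon>0$ we have $A(\rho)\leq(\lambda(q)+\varepsilon)\rho+C_\varepsilon$. Moreover $d(x_0,x_j)\leq jT$, and $\lambda(q)\geq0$ since the monodromy has determinant one. Divide by $j$ and let $j\rightarrow\infty$, then $\varepsilon\rightarrow0$.
\end{proof}

\section{Proofs}
\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose (i) is false. Then for each $n$ there is an oper with $t_n=|q|\geq n$, and a nonzero solution with at most $t_n/n$ zeros in $B(o,n)$. Lemma \ref{fewzeros} produces an almost automorphic form of negative weight on a finite cover of $X$, contradicting Theorem \ref{vanishing}. So (i) holds, say with a constant $c_0$. We have counted zeros with multiplicity, but the multiplicities are at most $r-1$.

The upper bound in (ii) follows from Lemma \ref{lipschitz}. For the lower bound, note that $\Gamma$ permutes the solutions, so (i) holds in every ball $B(\gamma o,R)$. These balls cover any point at most $N_0$ times, for some fixed $N_0$. Given $x$, choose a solution with $y(x)\neq0$ and $\delta^ly(x)=0$ for $1\leq l\leq r-1$. The inequality $(\im z)^{(1-r)/2}|y(z)|\leq\|y\|_z$ is then an equality at $z=x$. By \eqref{jensen},
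$$
\av_{x,T}\big(\Theta(x,\cdot)\big)\geq(r-1)\log\cosh\frac T2+\frac{c_0|q|}{N_0}\int_R^T\frac{\#\{\gamma:\,d(x,\gamma o)\leq s-R\}}{\sinh s}\,ds .
$$
The mean over $x\in X$ of the numerator in the integral is $2\pi(\cosh(s-R)-1)/{\rm Area}(X)$. Integrate over $X$, divide by $T$ and let $T\rightarrow\infty$. We get
$$
\lambda(q)\geq\frac{r-1}2+\frac{2\pi c_0e^{-R}}{N_0\,{\rm Area}(X)}\,|q| . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{irreducible}]
Suppose not. Then there are opers with $t=|q|\rightarrow\infty$, and subspaces $U$ of a fixed dimension $0<k<r$, such that ${\rm dist}(\gamma U,U)\leq e^{-nt}$ for all $\gamma\in S$. Say that a sequence of functions $f$ is {\em negligible} if $t^{-1}\log|f|\rightarrow-\infty$ locally uniformly.

Let $y_1,\ldots,y_k$ be a basis of $U$, orthonormal for $\|\cdot\|_o$, and put $W_j=W(y_1,\ldots,y_j)$. All these functions are bounded by $e^{Ct}$ on each compact set. We may assume that each $W_j$ is either negligible or has $t^{-1}\log|W_j|$ convergent in $L^1_{\rm loc}$.

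We first show that $W_k$ is not negligible. Otherwise let $j\geq1$ be the least index such that $W_j$ is negligible. Use \eqref{cramer} with $f=y_j$, on the circles given by Lemma \ref{circles} for $W_{j-1}$. As in the proof of Lemma \ref{cartan}, we find constants $\alpha_l$ such that $y_j-\sum_{l<j}\alpha_ly_l$ tends to zero uniformly on a fixed disc around $o$. Its norm at $o$ then tends to zero, which is impossible for an orthonormal family. So $t^{-1}\log|W_k|$ converges to a subharmonic function $s$.

Let $\gamma^{-1}\in S$. By hypothesis and Lemma \ref{lipschitz}, each $y_j|\gamma$ differs by a negligible function from a combination of the $y_l$ with coefficients at most $e^{Ct}$. Therefore
$$
W_k|\gamma=\kappa(\gamma)W_k+\mbox{(negligible)},\qquad|\kappa(\gamma)|\leq e^{Ct}.
$$
Since $t^{-1}\log|W_k|\gamma|$ converges to $s\circ\gamma$, we also have $|\kappa(\gamma)|\geq e^{-Ct}$. The relation thus extends to inverses and products, that is to all of $\Gamma$. In the limit it says that $s\circ\gamma-s$ is constant for every $\gamma$.

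So $ds$ descends to the compact surface $X$. By Stokes' theorem the positive measure $\Delta s$ has total mass zero on $X$. Hence $s=\re g$ is harmonic, and $g\circ\gamma-g$ is constant for every $\gamma$. Now $e^{-tg}W_k$ is an almost automorphic form of weight $-k(r-k)$, contradicting Theorem \ref{vanishing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Fix $T$. For given $x$ and $z$, choose solutions which realize the maximum in $\Theta(x,z)$, and pass to profiles. Lemma \ref{local} gives
$$
\limsup t^{-1}\Theta(x,z)\leq d_\phi(x,z).
$$
The functions $t^{-1}\Theta$ are bounded by $CT$ on pairs at distance $T$. By \eqref{exponent}, \eqref{crofton} and Fatou's lemma,
$$
\limsup\frac{\lambda(q)}t\leq\limsup\frac{A(T)}{tT}\leq\Lambda(\phi)+\frac CT .
$$

Suppose now that $\phi$ is generic, and let $G$ be the function of Lemma \ref{walk}. For given $x$, choose solutions which realize the infimum in $G(x)$, and pass to profiles. Lemma \ref{gain} gives
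$$
\liminf t^{-1}G(x)\geq\av_{x,T}\big(d_\phi(x,\cdot)\big)-C .
$$
Again $|t^{-1}G|\leq CT$. By Lemma \ref{walk}, Fatou's lemma and \eqref{crofton},
$$
\liminf\frac{\lambda(q)}t\geq\Lambda(\phi)-\frac CT .
$$
The constants in these two estimates for $\lambda(q)/t$ don't depend on $T$, so we can let $T\rightarrow\infty$.
\end{proof}

\section{Conclusion}
\label{conclusion}

We end with some consequences, beginning with the limiting representation. Take a sequence of opers with $t_n=|q|\rightarrow\infty$, and a nonprincipal ultrafilter along which all limits will be taken. Consider the ring of complex sequences $(x_n)$ with $|x_n|\leq e^{O(t_n)}$, and put $|x|:=\exp\lim t_n^{-1}\log|x_n|$. The quotient by the sequences with $|x|=0$ is an algebraically closed non-archimedean field $\kk$, see \cite{Parreau}. By Lemma \ref{lipschitz}, the monodromy matrices in orthonormal bases for $\|\cdot\|_o$ define the {\em limiting representation} $\rho:\Gamma\rightarrow SL_r(\kk)$.

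\begin{proof}[Proof of Corollary \ref{abelian}]
Suppose $\rho$ has a proper nonzero invariant subspace. Lift a basis of it in reduced echelon form to sequences of vectors, and let $U_n$ be their span. These vectors have norm at most $e^{Ct}$ and Gram determinant at least $1$. The monodromy matrices of the generators, and their inverses, have norm at most $e^{Ct}$. Invariance therefore gives $\lim t^{-1}\log{\rm dist}(\gamma U_n,U_n)=-\infty$ for $\gamma\in S$, contradicting Theorem \ref{irreducible}. The same argument applies on any finite cover of $X$.

Now let $r=2$. The group acts by $\rho$ on the $\rr$-tree associated to $SL_2(\kk)$. The length function is $2\log^+|{\rm tr}\,\rho(\gamma)|$, which is the limit of the translation lengths in hyperbolic space divided by $t$ \cite{MorganShalen} \cite{Parreau}.

This length function is not zero. Otherwise $\Gamma$ would fix a point, and $\rho$ would be bounded. Then $\lim t^{-1}A(T)$ would be bounded independently of $T$, and \eqref{exponent} would give $\lim\lambda(q)/t=0$, contrary to Theorem \ref{main}. So it represents the Morgan--Shalen limit.

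If it were abelian, $\Gamma$ would fix an end of the tree \cite{CullerMorgan}. That end belongs to the axis of any hyperbolic element, so it is an eigenline in $\kk^2$. Thus $\rho$ would be reducible, which we have excluded.
\end{proof}

Next consider the parabolic projective structure given by $y''+qy=0$, whose Schwarzian derivative is $2q$. Recall that in this case $|q|=\|q\|_\infty^{1/2}$. Deroin and Dujardin attach to it a {\em degree} $\deg(q)$, which is the asymptotic number of preimages of a point under the developing map, per fundamental domain. They also attach to it a {\em harmonic measure} $\nu_q$ on the Riemann sphere. Their exponent is defined by Brownian motion, which follows a random geodesic at unit speed, so it is equal to $\lambda(q)$. They prove in \cite{DD2} that
$$
\lambda(q)=\frac12+\frac{\deg(q)}{|e(X)|},\qquad\dim_H\nu_q\leq\frac1{2\lambda(q)} .
$$

\begin{corollary}
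\label{degree}
On any $X$ of finite type, for large $q$ we have
$$
c\,\|q\|_\infty^{1/2}\leq\deg(q)\leq C\,\|q\|_\infty^{1/2},\qquad\dim_H\nu_q\leq C\,\|q\|_\infty^{-1/2}.
$$
If $X$ is compact, then $t^{-1}\deg(t^2\phi)\rightarrow\ell(\phi)/\pi^2$ for every generic $\phi$. This convergence also holds in $L^1_{\rm loc}$ on the space of quadratic differentials. Consequently the rescaled bifurcation currents $t^{-1}dd^c\lambda(t^2\phi)$ converge to $dd^c\Lambda$.
\end{corollary}
\begin{proof}
Combine the two formulas above with Theorems \ref{main} and \ref{formula}. The convergence in $L^1_{\rm loc}$ follows by dominated convergence, since almost every $\phi$ is generic.
\end{proof}

Theorem \ref{main} also shows that, in any rank, the opers for which the inequality $\lambda\geq(r-1)/2$ is an equality form a bounded set. For $r=2$ this set contains the Bers slice. The same theorem bounds the set of opers which have a solution without zeros.

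Several things are left open. The constants in Theorem \ref{main} come from a compactness argument, and we have no estimate for $R$ or $c$ in terms of the geometry of $X$. In rank two, when $\phi$ has a multiple zero or a horizontal saddle connection, the tree has points with two directions which are not adjacent. Our proof of Lemma \ref{descent} does not prevent a profile from decreasing along both. In those directions we only know that the limit points of $\lambda(q)/t$ lie between a positive constant and $\Lambda(\phi)$, and we expect that they can be smaller than $\Lambda(\phi)$. In higher rank it would be natural to look for a formula, for each of the Lyapunov exponents, as a Liouville average of lengths in a building attached to the spectral curve. The argument of \S\ref{averages} suggests what is needed for this, namely a description of the profiles to take the place of Lemma \ref{descent}.

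\end{document}
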